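\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\oJ}{\bar{J}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
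\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}

\title{The Symmetric Group Defies Fourier Sampling in Small Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moore and Russell proved that polynomially many measurements on pairs of
coset states cannot detect the hidden involutions of $S_n$ that arise from
Graph Isomorphism. Hallgren, Moore, R\"otteler, Russell and Sen raised the
number of registers from two to $\Omega(n\log n)$. Neither result constrains
an algorithm that keeps a quantum memory alive while it reads coset states,
since such an algorithm can entangle as many registers as it likes. We prove
lower bounds for these algorithms. With polynomially many coset states, the
problem requires $\Omega(n^2\log^2 n)$ qubits of memory; this is optimal, and
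it contains the $\Omega(n \log n)$ register bound as a special case. If
classical memory is free and only the quantum memory is counted,
$\Omega(n^2)$ qubits are still required, even with $2^{\Omega(n)}$ coset states.
\end{abstract}

\section{Introduction: coset states and quantum memory}

In the \emph{Hidden Subgroup Problem} (HSP) we can evaluate a function on a
group $G$ whose level sets are the left cosets of an unknown subgroup $H$,
and we wish to find $H$. The standard method evaluates the function on a
uniform superposition and discards its value. What remains is a
\emph{register} in the \emph{coset state}
\[
\frac{1}{|G|}\sum_{c\in G}\ket{cH}\bra{cH}\enspace,\qquad
\ket{cH}=\frac{1}{\sqrt{|H|}}\sum_{h\in H}\ket{ch}\enspace.
\]
Isomorphism of rigid connected graphs leads to the case where $G=S_n$ and
$H$ is either trivial or $\{1,m\}$, with $m$ an involution without fixed points.

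Moore, Russell and Schulman~\cite{MRS} showed that measuring one register
reveals almost nothing about a random $m$. Moore and Russell~\cite{MR} did
the same for two registers, and conjectured that $\Omega(n\log n)$ registers
must be measured jointly. Hallgren, Moore, R\"otteler, Russell and
Sen~\cite{HMRRS} proved that conjecture. Since $O(n\log n)$ registers
suffice~\cite{EHK}, the order of the number of registers is settled.

However, registers need not be stored together in order to be measured
jointly. An algorithm may keep a single register, combine it with a fresh
one, measure part of the result, and repeat. After $n^2$ rounds it has
performed an entangled measurement far outside the range of~\cite{HMRRS},
and it has never held more than two registers. Could a measurement of this
kind solve the problem?

We show that it cannot. We let an algorithm read registers one at a time and
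apply arbitrary quantum operations, and we restrict only what it carries from
one register to the next. In each of the following cases, its output
distribution for a random $m$ is exponentially close to its output
distribution for the trivial subgroup.
\begin{itemize}
\item It reads $n^a$ registers, where $a \le n^{1/3}$, and its whole memory has
at most $c\,n^2\log^2 n/a$ qubits (Theorem~\ref{thm:main}). Such an experiment
may be repeated adaptively $n^{cn}$ times, with unlimited classical memory
between the experiments (Corollary~\ref{cor:repeat}).
\item It reads $2^{cn}$ registers and has at most $cn^2$ qubits, together with
unlimited classical memory at all times (Theorem~\ref{thm:record}).
\end{itemize}
Here $c>0$ is an absolute constant. A register occupies about $n\log n$
qubits, so the first statement includes every measurement on
$c' n\log n$ registers for a small constant $c'$. For each fixed $a$ it is
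tight: up to a constant factor, no algorithm uses less memory than the one that
simply stores its registers. The second statement is within a factor
$O(\log^2 n)$ of this upper bound.

\paragraph{Related work.}
Memory can be saved dramatically for the dihedral group.
Kuperberg's sieve~\cite{Kup05} builds a highly entangled measurement out of
operations on pairs. Regev~\cite{Regev} reduced its space to a polynomial,
and Kuperberg~\cite{Kup13} gave a version with only $O(\log|G|)$ qubits and a
large classical memory. This last algorithm is the reason for our second
model. For Graph Isomorphism, Moore, Russell and \'Sniady~\cite{MRSn} ruled
out sieves that use fewer than $e^{\Omega(\sqrt n)}$ registers. They restrict
the operations to Clebsch--Gordan measurements and leave the memory free,
while we do the opposite.

Quadratic memory lower bounds for learning from \emph{classical} samples begin
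with Raz~\cite{Raz16,Raz17}. Liu, Raz and Zhan~\cite{LRZ} allowed a linear
number of qubits, and Hamoudi, Magniez, Vidick and Wu~\cite{HMVW} recently
proved a quadratic bound for parity learning with fully quantum memory.
All of these bounds must count classical memory, since classical samples can
be written down. For \emph{quantum} samples and free classical memory, the
bounds of~\cite{CCHL,CGY,AS,TS} concern quantum memories smaller than one
sample. Larger memories are treated in~\cite{Hier} for an estimation problem
on pure states. We know of no earlier bound for coset states of $S_n$ that
permits arbitrary operations and even one persistent register.

The proof of Theorem~\ref{thm:record} shares its architecture
with~\cite{HMVW}, which in turn builds on~\cite{Raz16}: the memory is simulated
from a small hidden linear system, and convex duality shows that one equation
can be forgotten before the next sample arrives. Their forgetting lemma
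counts the systems on which forgetting fails. Ours shows that it never fails
once the equations are sufficiently noncommutative, which is why classical
memory costs us nothing. Its proof iterates resolvents in the manner of the
Weinberg--van Winter equation of many-body theory~\cite{Weinberg,Hunziker}.
The proof of Theorem~\ref{thm:main} has no linear structure to rely on. It
uses a backward, operator-valued analogue of Raz's measure of progress
towards a fixed memory state~\cite{Raz17}, and a recursion on time.

\section{Two models of bounded memory}
\label{sec:models}

Throughout, $n$ is even, $G=S_n$, and $M$ is the conjugacy class of involutions
without fixed points. Logarithms are binary, so
$\log|M|=\log (n-1)!!=(1/2-o(1))\,n\log n$. We write $\Exp_m$ for the uniform
average over $M$, $\norm{\cdot}$ for the operator norm, and $\norm{\cdot}_p$ for
the Schatten norms. Measurements have finitely many outcomes.

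A register is the space $X=\C[G]$, on which $G$ acts by
$R_g\ket{h}=\ket{hg^{-1}}$. The coset states of $\{1,m\}$ and of the trivial
subgroup are
\[
\rho_m=\frac{\one+R_m}{|G|}\qquad\text{and}\qquad
\rho_\perp=\frac{\one}{|G|}\enspace.
\]
Let $\tau=|G|^{-1}\tr_X$ be the normalized partial trace over $X$. For
$m,m'\in M$ we have $\tau(R_mR_{m'})=\delta_{m,m'}$.

\begin{definition}
An \emph{experiment} of length $T$ and width $q$ has a memory $Q=\C^D$, where
$D=2^q$, in a fixed initial state. At each step $t=1,\ldots,T$ it receives a
fresh register and applies a channel $\Phi_t$ from $Q\otimes X$ to $Q$. Its
output is the outcome of a final POVM on $Q$.
\end{definition}

\begin{definition}
An \emph{experiment with a record} has, in addition, a classical string $v$ of
unlimited length, initially empty. At each step it applies an instrument
$\{\Phi_{v,y}\}_y$, that is, a family of completely positive maps from
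$Q\otimes X$ to $Q$ whose sum preserves the trace. It then appends the outcome
$y$ to $v$. Its output is the final string $v$.
\end{definition}

A final POVM can be absorbed into the last instrument, so the second model
includes the first. Neither limits the time or workspace used within a step.
We let $P_m$ and $P_\perp$ denote the output distributions when all registers
are in the state $\rho_m$ or $\rho_\perp$, respectively. If
$\Exp_m\norm{P_m-P_\perp}_1\le\delta$, then the output detects a random $m$
with advantage at most $\delta$, and identifies it with probability at most
$\delta+1/|M|$.

For comparison, we recall why width $O(n^2\log^2 n)$ suffices; see
also~\cite{EHK}. Store $k=\lceil\log|M|\rceil+10$ registers, and project onto
the span of the supports of the states $\rho_m^{\otimes k}$. This succeeds
with certainty for every $m$. Each support has a fraction $2^{-k}$ of the total
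dimension, so it succeeds on $\rho_\perp^{\otimes k}$ with probability at most
$2^{-10}$.

\section{Background on a single register}

\subsection{The one-register bound}

A bound of the following kind is the case $k=1$ of~\cite{HMRRS}. We include a
proof that needs no character estimates.

\begin{lemma}\label{lem:one}
For sufficiently large $n$, every POVM $\{\Pi_y\}$ on $X$ satisfies
\[
\Exp_m\sum_y\abs{\tau(\Pi_yR_m)}\le|M|^{-1/5}\enspace.
\]
\end{lemma}

\begin{proof}
Refining the POVM can only increase the sum, so assume its elements have rank
one. The left side is then $\Exp_\vb\mu(\vb)$, where
$\mu(\vb)=\Exp_m\abs{\inner{\vb}{R_m\vb}}$ and $\vb$ is a random unit vector
with $\Exp_\vb \ket{\vb}\bra{\vb}=\one/|G|$. Let $f(g)$ count the pairs
$(m,m')\in M^2$ with $mm'=g$. For suitable signs $s_m$,
\begin{equation}\label{eq:mu}
\mu(\vb)^4\le\norm{\Exp_m s_mR_m\vb}^4
\le\Bigl(\Exp_{m,m'}\abs{\inner{\vb}{R_{mm'}\vb}}\Bigr)^2
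\le\frac{\sum_g f(g)^2}{|M|^4}\sum_g\abs{\inner{\vb}{R_g\vb}}^2\enspace.
\end{equation}

If $g=mm'$, then $m$ conjugates $g$ to $g^{-1}$ and so permutes the cycles of
$g$. It preserves none of them. Indeed, on a preserved cycle with
$g(x)=x+1$, we would have $m(x)=c-x$ and $m'(x)=c-1-x$ for an integer $c$, and
one of these maps has a fixed point. So $g$ has an even number $2a_i$ of cycles
of each length $i$, and $m$ is determined by a pairing of these cycles and the
image of one point in each pair. Hence
\[
f(g)^2\le\prod_i\bigl((2a_i-1)!!\;i^{a_i}\bigr)^2\le\prod_i(2a_i)!\;i^{2a_i}\enspace,
\]
which is the order of the centralizer of $g$. It follows that
$\sum_g f(g)^2\le p(n)\,n!$, where $p(n)=e^{O(\sqrt n)}$ is the number of
conjugacy classes.

Let $\vb_\xi$ be the component of $\vb$ in the isotypic subspace of the
irreducible representation $\xi$. Then
$\inner{\vb}{R_g\vb}=\sum_\xi\tr(\xi(g)\omega_\xi)$ for positive operators
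$\omega_\xi$ of trace $\norm{\vb_\xi}^2\le1$. Schur orthogonality and
$\Exp_\vb\norm{\vb_\xi}^2=d_\xi^2/|G|$ give
\[
\Exp_\vb\sum_g\abs{\inner{\vb}{R_g\vb}}^2
=\Exp_\vb\sum_\xi\frac{|G|}{d_\xi}\tr\omega_\xi^2
\le\sum_\xi d_\xi\le\sqrt{p(n)\,n!}\enspace.
\]
Since $n!\le n|M|^2$, \eqref{eq:mu} yields
$\Exp_\vb\mu(\vb)^4\le(n\,p(n))^{3/2}/|M|$. Jensen's inequality finishes the proof.
\end{proof}

\subsection{One register with quantum side information}

Next we show that a memory which knows little about $m$ does not help in
measuring a register. A \emph{test} is a family $Y=(Y_m)_{m\in M}$ of operators
on $Q$ with $0\le Y_m\le\one$. It should be thought of as a measurement made by
someone who knows $m$.

\begin{lemma}\label{lem:side}
Let $n$ be sufficiently large, and let $\sigma$ and $\sigma_m$, $m\in M$, be
states on $Q$ such that every test satisfies
\begin{equation}\label{eq:weak}
\Exp_m\tr(Y_m\sigma_m)\le\theta\,\bigl(\Exp_m\tr(Y_m\sigma)+\epsilon\bigr)\enspace.
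\end{equation}
Then for every POVM $\{\Pi_y\}$ on $Q\otimes X$,
\[
\Exp_m\sum_y\abs{\tr\Pi_y\bigl(\sigma_m\otimes(\rho_m-\rho_\perp)\bigr)}
\le\theta\,|M|^{-1/10}+3\sqrt{\theta\epsilon}\enspace.
\]
\end{lemma}

\begin{proof}
For suitable signs $s_{y,m}$ the left side equals $\Exp_m\tr(\sigma_mS_m)$, where
$S_m=\tau\bigl(R_m\sum_ys_{y,m}\Pi_y\bigr)$ is Hermitian and $\norm{S_m}\le1$.

We first smooth $\sigma_m$, in the spirit of~\cite{DR}. Let $\Delta_m$ be the
positive part of $\sigma_m-\theta\sigma$, and let $\delta_m=\tr\Delta_m\le1$.
Applying~\eqref{eq:weak} to the support projections of the $\Delta_m$ gives
$\Exp_m\delta_m\le\theta\epsilon$. Recall that $AA^\dagger\le BB^\dagger$
implies $A=B\Gamma$ for a contraction $\Gamma$. As
$\sigma_m\le\theta\sigma+\Delta_m$, we can therefore write
$\sigma_m^{1/2}=(\theta\sigma)^{1/2}\Gamma_1+\Delta_m^{1/2}\Gamma_2$ with
contractions $\Gamma_1,\Gamma_2$. The second summand has $2$-norm at most
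$\sqrt{\delta_m}$. Dropping it changes
$\tr(\sigma_m^{1/2}S_m\sigma_m^{1/2})$ by at most $2\sqrt{\delta_m}+\delta_m$,
so by H\"older's inequality
\begin{equation}\label{eq:smooth}
\tr(\sigma_mS_m)\le\theta\,\bigl\|\sigma^{1/2}S_m\sigma^{1/2}\bigr\|_1+3\sqrt{\delta_m}
\le\theta\,\bigl(\tr\sigma^{1/2}S_m\sigma^{1/2}S_m\bigr)^{1/2}+3\sqrt{\delta_m}\enspace.
\end{equation}

Now let $\ket{\phi}=\sum_{i,j}(\sigma^{1/2})_{ij}\ket{i}\ket{j}$, a unit vector in
$Q\otimes Q$. The operators
$\Pi_{y,y'}=\bra{\phi}\Pi_y\otimes\overline{\Pi_{y'}}\ket{\phi}$ form a POVM on
$X\otimes X$. Since $R_m$ is real,
\[
\tr\sigma^{1/2}S_m\sigma^{1/2}S_m=\bra{\phi}S_m\otimes\overline{S_m}\ket{\phi}
\le\frac{1}{|G|^2}\sum_{y,y'}\abs{\tr\Pi_{y,y'}(R_m\otimes R_m)}\enspace.
\]
The unitary $\ket{g,h}\mapsto\ket{g,hg^{-1}}$ conjugates $R_m\otimes R_m$ to
$R_m\otimes\one$ for all $m$. After this change of basis, the normalized trace
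over the second factor turns $\{\Pi_{y,y'}\}$ into a POVM on one register. By
Lemma~\ref{lem:one} the right side has average at most $|M|^{-1/5}$. Averaging
\eqref{eq:smooth} over $m$ proves the lemma.
\end{proof}

\section{Tests and certificates for long experiments}
\label{sec:cert}

Fix an experiment of length $T\ge2$ and width $q$. Let $\sigma_m^t$ and
$\sigma_\perp^t$ be its memory after $t$ steps. Our goal is to show that these
states satisfy~\eqref{eq:weak}. We follow a test backward in time, in three stages:
\begin{itemize}
\item In Section~\ref{sec:step} we bound the test by a \emph{certificate}. Up to
a small error, a piece of the certificate can double only when its norm drops
by a large factor, and this can happen only $O(1+q/\log|M|)$ times.
\item In Section~\ref{sec:trunc} we fold the accumulated errors back into the
certificate, at the cost of a polynomial factor.
\item In Section~\ref{sec:rec} we arrange these foldings recursively, so that
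the factor is paid only rarely.
\end{itemize}

For $m\in M\cup\{\perp\}$, define the unital completely positive map
$\cT_{t,m}(Y)=\tr_X\bigl((\one\otimes\rho_m)\Phi_t^\dagger(Y)\bigr)$. For a family
$A=(A_m)$ of positive operators on $Q$ and times $0\le s\le t\le T$, put
\[
\nu_t(A)=\Exp_m\tr(A_m\sigma_\perp^t)\enspace,\qquad
A^{t\to s}_m=\cT_{s+1,m}\cdots\cT_{t,m}(A_m)\enspace.
\]
If $Y$ is a test then so is $Y^{t\to s}$, and
\begin{equation}\label{eq:real}
\Exp_m\tr(Y_m\sigma_m^t)=\nu_0(Y^{t\to0})\enspace.
\end{equation}
We use the following parameters, and assume that $\epsilon\le1$:
\begin{equation}\label{eq:params}
\lambda=|M|^{1/2}\enspace,\qquad\epsilon=\frac{T}{\lambda}\enspace,\qquad
\ell=\Bigl\lceil\frac{2q}{\log\lambda}\Bigr\rceil+1\enspace,\qquad
L=\Bigl\lceil\log\frac{D}{\epsilon}\Bigr\rceil+1\enspace.
\end{equation}

\subsection{Reading one register}
\label{sec:step}

Let $Q'$ be a copy of $Q$. For $J$ on $Q\otimes Q'$ and $Y$ on $Q$, write
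$J[Y]=\tr_{Q'}\bigl(J(\one\otimes Y^{\mathsf T})\bigr)$, so that $J$ is the Choi
matrix of the map $Y\mapsto J[Y]$. This expression is bilinear, and it is positive
when $J$ and $Y$ are. We let maps on $Q$ act on the first factor of
$Q\otimes Q'$; then $(\cT J)[Y]=\cT(J[Y])$.

\begin{lemma}\label{lem:split}
Let $0\le J\le\alpha\one$ and let $\beta,\eta>0$. Write
$\oJ=\cT_{t,\perp}J=\oJ^++\oJ^-$, where $\oJ^+$ carries the eigenvalues of $\oJ$
larger than $\beta$ and $\oJ^-$ carries the rest. There are operators
$E_m$ such that
\[
\cT_{t,m}J\le(1+\eta)\oJ^++2\oJ^-+\frac{E_m}{\eta}\enspace,\qquad
0\le E_m\le\oJ\enspace,\qquad
\Exp_mE_m\le\frac{\alpha}{\beta|M|}\,\oJ\enspace.
\]
\end{lemma}

\begin{proof}
Let $\hat J=\Phi_t^\dagger J$, so that $0\le\hat J\le\alpha\one$ and
$\oJ=\tau(\hat J)$. Then $\cT_{t,m}J=\oJ+N_m$, where $N_m=\tau(R_m\hat J)$ is
Hermitian. As $\one\pm R_m\ge0$, we have $-\oJ\le N_m\le\oJ$. Thus
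$N_m=\oJ^{1/2}\Gamma_m\oJ^{1/2}$ for a Hermitian contraction $\Gamma_m$, and
\begin{equation}\label{eq:NJN}
N_m\oJ^{-1}N_m\le\oJ\enspace,
\end{equation}
with the inverse taken on the support of $\oJ$. Expanding
$\tau\bigl((\hat J-\sum_mN_m\otimes R_m)^2\bigr)\ge0$ and using the
orthonormality of the $R_m$ gives Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_mN_m^2\le\tau(\hat J^2)\le\alpha\oJ\enspace.
\end{equation}

Let $\Pi$ project onto the support of $\oJ^+$, and put $S=\one-\Pi/2$. Then
\[
N_m=(\one-\Pi)N_m(\one-\Pi)+(\Pi N_mS+SN_m\Pi)\enspace.
\]
The first term is at most $\oJ^-$. For the second, apply
$A^\dagger B+B^\dagger A\le\eta A^\dagger A+B^\dagger B/\eta$ with
$A=\oJ^{1/2}\Pi$ and $B=\oJ^{-1/2}\Pi N_mS$. This bounds it by
$\eta\oJ^++E_m/\eta$, where
\[
E_m=SN_m\,\oJ^{-1}\Pi\,N_mS\enspace.
\]
Since $S$ commutes with $\oJ$, we have $S\oJ S\le\oJ$. Now $E_m\le\oJ$ follows
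from~\eqref{eq:NJN}. The bound on $\Exp_mE_m$ follows from
$\oJ^{-1}\Pi\le\one/\beta$ and~\eqref{eq:bessel}.
\end{proof}

\begin{definition}
An \emph{elementary certificate} at time $t$ consists of a test $Y$ and positive
operators $J_0,\ldots,J_{\ell-1}$ on $Q\otimes Q'$, not depending on $m$, with
\[
\norm{J_j}\le(T+1-t)\,D\lambda^{-j}\qquad\text{and}\qquad
\sum_jJ_j[\one]\le\one\enspace.
\]
It \emph{represents} the family $A_m=\sum_j2^jJ_j[Y_m]$. Its \emph{weight} is
$1$, and its \emph{price} is $\nu_t\bigl(\sum_jJ_j[Y]\bigr)$. A
\emph{certificate} is a finite nonnegative combination of elementary ones; the
represented family, the weight and the price extend linearly.
\end{definition}

Two facts are immediate. First, if $A$ has a certificate of price $\pi$ at time
$t$, then $\nu_t(A)\le2^\ell\pi$. Second, every test $Y$ has a certificate of
weight $1$ and price $\nu_t(Y)$. For this, take
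$J_0=\sum_{i,j}\ket{ii}\bra{jj}$, which has norm $D$ and satisfies $J_0[Y]=Y$,
and let the other $J_j$ vanish.

\begin{lemma}\label{lem:back}
Suppose $A$ has a certificate of weight $w$ and price $\pi$ at time $t\ge1$. Then
\[
A^{t\to t-1}\le(1+1/T)\,A'+2^\ell Tw\,E\enspace,
\]
where $A'$ has a certificate of weight $w$ and price at most $\pi$ at time $t-1$,
and $E$ is a test with $\nu_{t-1}(E)\le\epsilon$.
\end{lemma}

\begin{proof}
By linearity, assume the certificate is elementary. Apply Lemma~\ref{lem:split}
to each $J_j$ with $\alpha=TD\lambda^{-j}$, $\beta=D\lambda^{-j-1}$ and
$\eta=1/T$, so that $\alpha/(\beta|M|)=\epsilon$. Call the resulting operators
$\oJ_j^\pm$ and $E_{j,m}$, and set
\[
J_0'=\oJ_0^+\enspace,\qquad J_j'=\oJ_j^++\oJ_{j-1}^-\quad(1\le j<\ell)\enspace.
\]
Then $\norm{J_j'}\le(T+2-t)D\lambda^{-j}$ and
$\sum_jJ_j'\le\cT_{t,\perp}\sum_jJ_j$. Since $\cT_{t,\perp}$ is unital and
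$\nu_{t-1}\circ\cT_{t,\perp}=\nu_t$, the $J_j'$ and $Y$ form an elementary
certificate at time $t-1$ of price at most $\pi$. Let $A'$ be the family it
represents. Using $Y_m\le\one$ and $T\ge2$, we obtain the stated inequality with
\[
E_m=\frac12\Bigl(\oJ_{\ell-1}^-[\one]+\sum_jE_{j,m}[\one]\Bigr)\enspace.
\]
Each of the two terms in parentheses is at most $\sum_j\oJ_j[\one]\le\one$, so
$E$ is a test. The first has norm at most
$D^2\lambda^{-\ell}\le1/\lambda\le\epsilon$, and the second has average at most
$\epsilon\one$.
\end{proof}

\subsection{A truncation lemma}
\label{sec:trunc}

For numbers, $y\le1$ and $y\le a+b$ with $a,b \ge 0$ imply $y\le a+\min(b,1)$. This
fails for operators, and we need a substitute. We use the pinching
inequality~\cite{Hayashi}: if $\Pi_1,\ldots,\Pi_r$ are orthogonal projections
summing to $\one$ and $Y\ge0$, then $Y\le r\sum_i\Pi_iY\Pi_i$.

Fix a time $t$. For $1\le i<L$, let $\Pi_i$ be the spectral projection of
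$\sigma_\perp^t$ for the interval $(2^{-i},2^{1-i}]$, and let $\Pi_L$ project onto
the rest of $Q$. Thus $\tr(\Pi_L\sigma_\perp^t)\le D2^{1-L}\le\epsilon$. The map
$\cD_t(Y)=\sum_i\Pi_iY\Pi_i$ is unital, completely positive, and preserves
$\nu_t$. Applying it to the $J_j$ therefore turns a certificate for $A$ at time
$t$ into one for $\cD_tA$ with the same weight and price.

\begin{lemma}\label{lem:trunc}
Let $Y$ be a test with $Y\le A+B$, where $A$ and $B$ are families of positive
operators. There is a test $Z$ such that
\[
Y\le9L\,(\cD_tA+Z)\qquad\text{and}\qquad\nu_t(Z)\le2\nu_t(B)+\epsilon\enspace.
\]
\end{lemma}

\begin{proof}
We claim first that for single operators $0\le Y\le\one$ and $A,B\ge0$ with
$Y\le A+B$, there is an operator $0\le Z\le\one$ with $Y\le9(A+Z)$ and
$\tr Z\le\tr B$.

Let $\Pi$ be the spectral projection of $A$ for $[0,1]$. Let
$Z=\min(\Pi B\Pi,\one)$, so that $\tr Z\le\tr B$. Let $\Pi'\le\Pi$ be the spectral
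projection of $\Pi B\Pi$ for $(1,\infty)$, and put $\Pi''=\Pi-\Pi'$. Then
$Z=\Pi'+\Pi''B\Pi''$. Pinching by $\one-\Pi$, $\Pi'$ and $\Pi''$ gives
\[
Y\le3\bigl((\one-\Pi)+\Pi'+\Pi''(A+B)\Pi''\bigr)
=3\bigl((\one-\Pi)+\Pi''A\Pi''+Z\bigr)\enspace.
\]
Moreover $\Pi''A\Pi''\le2\Pi A\Pi+2\Pi'A\Pi'\le2\Pi A\Pi+2Z$, and
$(\one-\Pi)+2\Pi A\Pi\le2A$. So $Y\le6A+9Z$, proving the claim.

For each $m$ and each $i<L$, apply the claim to the compressions of $Y_m$, $A_m$
and $B_m$ to the range of $\Pi_i$. Let $Z_m$ be the direct sum of the resulting
operators and $\Pi_L$. Then $Y_m\le L\,\cD_tY_m\le9L(\cD_tA_m+Z_m)$. The bound on
$\nu_t(Z)$ holds because the eigenvalues of $\sigma_\perp^t$ within each block
$i<L$ differ by at most a factor of two.
\end{proof}

\subsection{A recursion on time}
\label{sec:rec}

\begin{lemma}\label{lem:rec}
Let $b\ge2$ be an integer and put $\theta_i=2\bigl(4^{\ell+1}bT^2(36L)^b\bigr)^i$.
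For every test $Y$ and all $0\le s\le t\le T$ with $t-s\le b^i$,
\[
\nu_s(Y^{t\to s})\le\theta_i\,\bigl(\nu_t(Y)+\epsilon\bigr)\enspace.
\]
\end{lemma}

\begin{proof}
The case $i=0$ follows from $\rho_m\le2\rho_\perp$. Assume the lemma for $i$, and
divide an interval $[s,t]$ of length at most $b^{i+1}$ into at most $b$ blocks of
length at most $b^i$. We pass through the blocks from last to first.

Consider a block $[s',t']$. Suppose that $Y^{t\to t'}\le A$, where $A$ has a
certificate of weight $w\ge1$ and price $\pi$ at time $t'$. Apply
Lemma~\ref{lem:back} at each step of the block to the current certificate, and let
$E^{(r)}$ be the error test it produces at time $r$. Since $(1+1/T)^T\le3$,
\[
Y^{t\to s'}\le3A'+B\enspace,\qquad
B=3\cdot2^\ell Tw\sum_{s'\le r<t'}(E^{(r)})^{r\to s'}\enspace,
\]
where $A'$ has a certificate of weight $w$ and price at most $\pi$ at time $s'$.
The induction hypothesis applies to each $E^{(r)}$. Writing
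$\kappa=2^\ell T^2\theta_i\epsilon$, it gives $\nu_{s'}(B)\le6w\kappa$.

Now $Y^{t\to s'}$ is a test, so Lemma~\ref{lem:trunc} provides a test $Z$ with
\[
Y^{t\to s'}\le9L\,(3\cD_{s'}A'+Z)\enspace,\qquad\nu_{s'}(Z)\le13w\kappa\enspace.
\]
The family $9L(3\cD_{s'}A'+Z)$ has a certificate at time $s'$ of weight
$9L(3w+1)\le36Lw$ and price at most $9L(3\pi+13w\kappa)\le36L(\pi+4w\kappa)$.

We start with $A=Y$, $w=1$ and $\pi=\nu_t(Y)$. After $j$ blocks the weight is at
most $(36L)^j$ and the price is at most $(36L)^j(\nu_t(Y)+4j\kappa)$. Therefore
\[
\nu_s(Y^{t\to s})\le2^\ell(36L)^b\bigl(\nu_t(Y)+4b\kappa\bigr)
\le\theta_{i+1}\bigl(\nu_t(Y)+\epsilon\bigr)\enspace.\qedhere
\]
\end{proof}

\section{Forgetting in a Pauli subgroup}
\label{sec:pauli}

The argument above depends on the dimension of the whole memory, so it cannot
accommodate an unlimited record. For that purpose we confine $m$ to a subgroup
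whose elements commute up to signs. Transferring a lower bound from a subgroup
is an idea from~\cite{HMRRS}. The central characters that we track are the ones
that the algorithm of Ivanyos, Sanselme and Santha~\cite{ISS} arranges to cancel.

\subsection{The subgroup and its commutation relations}

Let $\mathcal P$ be the one-qubit Pauli group, of order $16$. Index the identity
and the three Pauli matrices as $p_u$, $u\in\F_2^2$, with $p_0$ the identity. Then
$p_u^2=1$, the product $p_up_w$ is a power of $\mathrm i$ times $p_{u+w}$, and
$p_up_w=(-1)^{[u,w]}p_wp_u$, where $[\cdot,\cdot]$ is the symplectic form on $\F_2^2$.

Let $N=\lfloor n/32\rfloor$ and $V=(\F_2^2)^N$. The group $\mathcal P^N$ acts
faithfully on $n/2$ points, each factor acting regularly on its own $16$ points.
Taking two copies of this action, and a swap $s$ that exchanges them, embeds
$G_0=\mathcal P^N\times\Z_2$ in $S_n$. For each $x\in V$,
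\[
m_x=(p_{x_1},\ldots,p_{x_N},s)\in M\enspace.
\]

The center of $G_0$ is $Z_0=\langle\mathrm i\rangle^N\times\Z_2$. It splits a
register into eigenspaces $X=\bigoplus_\chi X_\chi$ of equal dimension, one for
each character $\chi$ of $Z_0$. Let $U_\chi(x)$ be the restriction of $R_{m_x}$ to
$X_\chi$. Define $z(\chi)\in\F_2^N$ by letting $(-1)^{z_j(\chi)}$ be the value of
$\chi$ on the element $-1$ of the $j$th factor. If $\chi$ is uniform, so is
$z(\chi)$. The $U_\chi(x)$ are Hermitian unitaries, $U_\chi(0)=\pm\one$, and
$U_\chi(x)U_\chi(y)$ is a phase times $U_\chi(x+y)$. Moreover,
\begin{equation}\label{eq:comm}
U_\chi(x)U_\chi(y)=(-1)^{\sum_jz_j(\chi)[x_j,y_j]}\,U_\chi(y)U_\chi(x)\enspace,
\qquad\tr U_\chi(x)=0\quad(x\ne0)\enspace.
\end{equation}
The trace vanishes because the regular character is zero on the coset $Z_0m_x$.

Now fix characters $\chi_1,\ldots,\chi_t$ and let
$\cX=X_{\chi_1}\otimes\cdots\otimes X_{\chi_t}$. We identify subsets
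$I\subseteq\{1,\ldots,t\}$ with vectors in $\F_2^t$. Let $U^I(x)$ act as
$U_{\chi_i}(x)$ on the factors $i\in I$ and trivially on the others. For a subspace
$C\le\F_2^t$, define
\[
F_C(x)=\sum_{I\in C}U^I(x)\quad(x\in V)\enspace,\qquad F_C(\perp)=\one\enspace.
\]
Since $I\mapsto U^I(x)$ is a representation of $C$, we have
$0\le F_C(x)\le|C|\,\one$. When $C=\F_2^t$, this operator is a block of
$|G|^t\rho_{m_x}^{\otimes t}$. A smaller $C$ retains only part of the information in
these $t$ registers.

We measure the noncommutativity of $C$ by the symmetric bilinear forms
$B_j(I,I')=\sum_{i\in I\cap I'}z_j(\chi_i)$ over $\F_2$, setting
\[
r(C)=\sum_{j=1}^N\rk\bigl(B_j|_C\bigr)\enspace.
\]

\begin{lemma}\label{lem:weyl}
Let $I_1,\ldots,I_k$ be a basis of $C$. For $\vx=(x^1,\ldots,x^k)\in V^k$, put
$W(\vx)=U^{I_1}(x^1)\cdots U^{I_k}(x^k)$. These operators are orthonormal with
respect to the normalized trace on $\cX$. For all $u,w\in\cX$,
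\[
\Exp_\vx\abs{\inner{u}{W(\vx)w}}^2\le2^{-r(C)}\norm{u}^2\norm{w}^2\enspace.
\]
\end{lemma}

\begin{proof}
Up to phases, $W(\vx)W(\vy)$ equals $W(\vx+\vy)$ and $W(\vx)^\dagger$ equals
$W(\vx)$. On the $i$th factor, $W(\vx)$ is a phase times
$U_{\chi_i}\bigl(\sum_{h:\,i\in I_h}x^h\bigr)$. If $\vx\ne0$, linear independence of
the $I_h$ makes one of these sums nonzero, so $\tr W(\vx)=0$. This proves
orthonormality.

By~\eqref{eq:comm}, the commutation signs of the $W(\vx)$ are given by the
alternating form $\bigoplus_j(B_j|_C)\otimes[\cdot,\cdot]$, which has rank $2r(C)$.
A symplectic basis thus supplies operators $W(\vx)$ which, after rescaling, obey
the Pauli relations on $r(C)$ qubits. Hence every subspace invariant under all
$W(\vx)$ has dimension divisible by $2^{r(C)}$. The positive operator
$\omega=\Exp_\vx W(\vx)\ket{w}\bra{w}W(\vx)^\dagger$ commutes with every $W(\vx)$,
so this applies to its eigenspaces. As $\tr\omega=\norm{w}^2$, we conclude that
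$\norm{\omega}\le2^{-r(C)}\norm{w}^2$. The quantity to be bounded is
$\inner{u}{\omega u}$.
\end{proof}

\subsection{The rank after a fresh register}

An algorithm may try to steer $C$ towards small rank. The following potential,
which controls all subspaces of $C$ at once, shows that it does so very slowly:
\[
\zeta(C)=\sum_{C'\le C}2^{(N/3)\dim C'-r(C')}\enspace.
\]
Note that $\zeta(C)\ge1$, and that $\zeta$ can only decrease on passing to a subspace.

\begin{lemma}\label{lem:rank}
Let $C\le\F_2^t$, let $C^+=C\oplus\langle e_{t+1}\rangle \le \F_2^{t+1}$, and let
$\chi_{t+1}$ be uniform. Then
\[
\Exp_{\chi_{t+1}}\zeta(C^+)\le\bigl(1+|C|\,2^{N/3}(3/4)^N\bigr)\,\zeta(C)\enspace.
\]
\end{lemma}

\begin{proof}
A subspace of $C^+$ not contained in $C$ has the form
$C''=C'\oplus\langle I+e_{t+1}\rangle$ with $C'\le C$ and $I\in C$. The matrix of
$B_j|_{C''}$ is
$\left(\begin{smallmatrix}B&w\\w^{\mathsf T}&c\end{smallmatrix}\right)$, where $B$
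is the matrix of $B_j|_{C'}$. Only the corner $c=B_j(I,I)+z_j(\chi_{t+1})$ depends on
$\chi_{t+1}$, and these corners are uniform and independent for different $j$.

The rank of this matrix is at least $\rk B$. Equality requires $w=Bu$ and
$c=w^{\mathsf T}u$ for some $u$. Since $B$ is symmetric, $w^{\mathsf T}u$ is the
same for all solutions of $Bu=w$. So the rank increases with probability at
least $1/2$, and $\Exp2^{-r(C'')}\le(3/4)^N2^{-r(C')}$. Now sum over $C'$ and $I$.
\end{proof}

\subsection{A forgetting lemma}

For a family $\sigma=(\sigma_x)$ of Hermitian operators on $Q$, indexed by
$V\cup\{\perp\}$, define
\[
\norm{\sigma}_*=\norm{\sigma_\perp}_1+\Exp_{x\in V}\norm{\sigma_x}_1\enspace.
\]
If $\Psi$ is a completely positive map from $\cX$ to $Q$, we write $\Psi(F_C)$ for
the family $x\mapsto\Psi(F_C(x))$. The next lemma says that a memory with many
fewer than $r(C)$ qubits cannot make use of all of $C$.

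\begin{lemma}\label{lem:forget}
Let $\dim C=k\ge1$ and let $\Psi$ be completely positive. There are completely
positive maps $\Psi_{C'}$, indexed by the proper subspaces $C'<C$, such that
\[
\Bigl\|\Psi(F_C)-\sum_{C'<C}\Psi_{C'}(F_{C'})\Bigr\|_*\le\delta\,\tr\Psi(\one)\enspace,
\qquad\delta=2^k\bigl(D\,2^{-r(C)}\bigr)^{1/(2k)}\enspace.
\]
\end{lemma}

\begin{proof}
The families $\sum_{C'<C}\Psi_{C'}(F_{C'})$ form a convex cone. It is closed,
because the trace of the $\perp$ component bounds all the maps $\Psi_{C'}$. Pair
Hermitian families by
\[
\inner{Y}{\sigma}=\tr(Y_\perp^{\mathsf T}\sigma_\perp)
+\Exp_{x}\tr(Y_x^{\mathsf T}\sigma_x)\enspace.
\]
By convex duality, the distance from $\Psi(F_C)$ to the cone is the maximum of
$-\inner{Y}{\Psi(F_C)}$ over those $Y$ that are nonnegative on the cone and have
$\norm{Y_x}\le1$ for all $x\in V\cup\{\perp\}$. Fix such a $Y$, and define Hermitian
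operators on $Q\otimes\cX$ by
\[
A_I=\Exp_{x}Y_x\otimes U^I(x)\enspace,\qquad
\sH_{C'}=Y_\perp\otimes\one+\sum_{I\in C'}A_I\quad(C'\le C)\enspace.
\]
For $K:\cX\to Q$, the vector $\psi_K=\sum_{i,j}\overline{K_{ij}}\ket{i}\ket{j}$
satisfies
\[
\inner{Y}{KF_{C'}K^\dagger}=\inner{\psi_K}{\sH_{C'}\psi_K}\enspace,\qquad
\norm{\psi_K}^2=\tr KK^\dagger\enspace.
\]
Thus $\sH_{C'}\ge0$ for every proper subspace $C'$. By a Kraus decomposition of
$\Psi$, it suffices to prove that $\sH_C\ge-\delta\one$.

Suppose that $\sH_C\psi=-\kappa\psi$ with $\kappa>0$ and $\norm{\psi}=1$. For every
proper $C'$, the resolvent $S_{C'}=-(\sH_{C'}+\kappa\one)^{-1}$ has norm at most
$1/\kappa$, and the eigenvalue equation reads
\[
\psi=\sum_{I\in C\setminus C'}S_{C'}A_I\,\psi\enspace.
\]
Start with $C'=0$ and substitute this identity into itself, each time letting $C'$
be the span of the vectors $I$ chosen so far. After $k$ rounds we obtain
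\begin{equation}\label{eq:chains}
\psi=\sum_{(I_1,\ldots,I_k)}S_{C_0}A_{I_1}\,S_{C_1}A_{I_2}\cdots S_{C_{k-1}}A_{I_k}\,\psi\enspace,
\end{equation}
where the sum runs over the ordered bases of $C$, and
$C_i=\langle I_1,\ldots,I_i\rangle$.

Fix one ordered basis. Let $\cA_i$ be the algebra of operators
$\Lambda=\sum_{\vx\in V^i}\Lambda_\vx\otimes W(\vx)$, with $W$ formed from
$I_1,\ldots,I_i$. It contains $\one$ and $\sH_{C_i}$, and hence also $S_{C_i}$. By
orthonormality,
\[
h(\Lambda):=\frac{\norm{\Lambda}_2^2}{\dim\cX}=\sum_\vx\norm{\Lambda_\vx}_2^2\enspace.
\]
We have $h(\one)=D$. Multiplying $\Lambda\in\cA_i$ on the right by $S_{C_i}$ keeps it
in $\cA_i$, and multiplies $h$ by at most $\kappa^{-2}$. Multiplying it on the right by
$A_{I_{i+1}}$ gives the element of $\cA_{i+1}$ whose coefficient at $(\vx,x)$ is
$\Lambda_\vx Y_x/|V|$; this multiplies $h$ by at most $1/|V|$. So the product $\Lambda$
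appearing in~\eqref{eq:chains} satisfies $h(\Lambda)\le D\kappa^{-2k}|V|^{-k}$.

Write $\psi=\sum_i\ket{i}\otimes\psi_i$. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:weyl} give
\[
\abs{\inner{\psi}{\Lambda\psi}}^2
\le h(\Lambda)\sum_{i,j}\sum_{\vx\in V^k}\abs{\inner{\psi_i}{W(\vx)\psi_j}}^2
\le h(\Lambda)\,|V|^k\,2^{-r(C)}\le D\,2^{-r(C)}\kappa^{-2k}\enspace.
\]
There are at most $2^{k^2}$ ordered bases. Taking the inner product
of~\eqref{eq:chains} with $\psi$ therefore gives
$1\le2^{k^2}(D2^{-r(C)})^{1/2}\kappa^{-k}$, that is, $\kappa\le\delta$.
\end{proof}

\section{Small memories are insufficient for the symmetric group}

We can now prove both results. The first combines Lemmas~\ref{lem:side}
and~\ref{lem:rec}.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $a$ be an integer with $1\le a\le n^{1/3}$.
Every experiment of length $T\le n^a$ and width $q\le n^2\log^2n/(5000\,a)$ satisfies
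\[
\Exp_m\norm{P_m-P_\perp}_1\le|M|^{-1/15}=n^{-\Omega(n)}\enspace.
\]
\end{theorem}

\begin{proof}
We may assume $T\ge2$. Note that $T=|M|^{o(1)}$, so $\epsilon\le1$
in~\eqref{eq:params}. Apply Lemma~\ref{lem:rec} with $b=\lceil\sqrt n\rceil$ and
$i=2a$, so that $b^i\ge T$. By~\eqref{eq:real}, the states $\sigma_m^t$ and
$\sigma_\perp^t$ satisfy~\eqref{eq:weak} for every $t$, with $\theta=\theta_{2a}$.

For large $n$ we have $q\le\log^2|M|/(1000a)$. Also $\ell\le4q/\log|M|+2$ and
$L=n^{O(1)}$. Hence
\[
\log\theta=4a\ell+O(a\sqrt n\log n+a^2\log n)
\le\Bigl(\frac{16}{1000}+o(1)\Bigr)\log|M|\enspace,
\]
and $\theta\le|M|^{1/50}$.

Let $P_m^t$ be the output distribution when the first $t$ registers are $\rho_m$
and the others are $\rho_\perp$. Then $P_m^t$ and $P_m^{t-1}$ result from applying one
POVM, which does not depend on $m$, to $\sigma_m^{t-1}\otimes\rho_m$ and to
$\sigma_m^{t-1}\otimes\rho_\perp$. Summing Lemma~\ref{lem:side} over $t$ gives
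\[
\Exp_m\norm{P_m-P_\perp}_1\le T\bigl(\theta|M|^{-1/10}+3\sqrt{\theta\epsilon}\bigr)
\le|M|^{-2/25+o(1)}\le|M|^{-1/15}\enspace.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:repeat}
Suppose an algorithm performs at most $|M|^{1/30}$ experiments as in
Theorem~\ref{thm:main}, choosing each as an arbitrary function of all earlier
outputs. With probability at least $1-|M|^{-1/60}$ in $m$, the distribution of its
transcript is within $\ell_1$ distance $|M|^{-1/60}$ of the distribution for the
trivial subgroup.
\end{corollary}

\begin{proof}
Replace $\rho_m$ by $\rho_\perp$ in one experiment at a time, from first to last.
When we change an experiment, the earlier ones already receive $\rho_\perp$, so its
choice is independent of $m$ and Theorem~\ref{thm:main} applies. For each $m$, the
later experiments act as a stochastic map and cannot increase the distance. The
expected total distance is thus at most $|M|^{-1/30}$. Now use Markov's inequality.
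\end{proof}

Any POVM on $k$ registers is an experiment of length $k$ and width
$\lceil k\log n!\rceil$. Taking $a=2$, Corollary~\ref{cor:repeat} covers all
$k\le n\log n/10^4$. It therefore includes the two-register lower bound
of~\cite{MR} and, up to constants, the $\Omega(n\log n)$ bound of~\cite{HMRRS} for $S_n$.

We turn to experiments whose classical memory is unlimited.

\begin{theorem}\label{thm:record}
Let $n$ be sufficiently large. Every experiment with a record, of length
$T\le2^{n/4000}$ and width $q\le n^2/10^6$, satisfies
\[
\Exp_m\norm{P_m-P_\perp}_1\le2^{-n/1000}\enspace.
\]
\end{theorem}

\begin{proof}
It suffices to bound $\Exp_{x\in V}\norm{P_{m_x}-P_\perp}_1$. Indeed, the same argument
applies to every conjugate of $G_0$, and a uniformly random conjugate of $m_x$ is
uniform in $M$. Put $k=\lfloor N/100\rfloor$. For large $n$ we have $T\le2^{N/100}$
and $q\le Nk/8$.

The state at time $t$ consists of one family $\sigma_v$ for each record $v$. Here
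$\sigma_{v,x}$ is the memory for input $x\in V\cup\{\perp\}$, with trace equal to the
probability of $v$. We give such collections the norm $\sum_v\norm{\sigma_v}_*$. A step
of the experiment is a channel for each $x$, so it does not increase distances in
this norm.

We approximate the state by a finite sum of \emph{terms}. A term consists of a record
$v$, characters $\chi_1,\ldots,\chi_t$, a subspace $C\le\F_2^t$, and a completely
positive map $\Psi$ from $\cX$ to $Q$. It contributes $\Psi(F_C)$ to $\sigma_v$, and its
\emph{mass} is $\tr\Psi(\one)$. Call a term \emph{good} if $\zeta(C)\le2^{N/12}$. By
the definition of $\zeta$, a good term satisfies
\begin{equation}\label{eq:good}
r(C')\ge\frac N3\dim C'-\frac N{12}\ge\frac N4\dim C'
\qquad\text{for all nonzero }C'\le C\enspace.
\end{equation}
At time $0$ there is a single term, with $\cX=\C$, $C=0$ and $\Psi(1)$ the initial state.
Between steps, all terms will be good and have $\dim C<k$. Each step has three parts.

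\begin{description}
\item[Read.] Apply the step of the experiment exactly. A term gives rise to one term for
each $\chi_{t+1}$ and each outcome $y$. Its subspace is
$C^+=C\oplus\langle e_{t+1}\rangle$, and its map is
$|G|^{-1}\Phi_{v,y}\circ(\Psi\otimes\iota)$, where $\iota$ includes the operators on
$X_{\chi_{t+1}}$ among those on $X$. This is correct because
$F_{C^+}(x)=F_C(x)\otimes(\one+U_{\chi_{t+1}}(x))$ for $x\in V$. After summing over $y$,
the old mass is divided equally among the characters $\chi_{t+1}$.

\item[Discard.] Delete every term that is not good.

\item[Forget.] Replace each remaining term having $\dim C=k$ by the terms supplied by
Lemma~\ref{lem:forget}, keeping its record and characters. The new terms are good.
By~\eqref{eq:good}, the error is at most the mass of the old term times
\[
2^k\bigl(2^{Nk/8}\,2^{-Nk/4}\bigr)^{1/(2k)}=2^{k-N/16}\le1/T\enspace.
\]
In particular, the $\perp$ component shows that the new terms have total mass at most
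$1+1/T$ times the old one.
\end{description}

Let $\Xi$ be the sum over all terms of mass times $\zeta(C)$; initially $\Xi=1$. Since
$2^k2^{N/3}(3/4)^N\le2^{-N/100}\le1/T$, Lemma~\ref{lem:rank} shows that reading multiplies
$\Xi$ by at most $1+1/T$. Discarding does not increase $\Xi$, and forgetting multiplies it
by at most $1+1/T$. So $\Xi\le e^2<8$ throughout.

Consequently the total mass is always below $8$, and the mass discarded in one step is at
most $8\cdot2^{-N/12}$. As $0\le F_C(x)\le2^k\one$, a term has norm at most $2^{k+1}$ times
its mass. After $T$ steps, the distance between the true state and our approximation is
therefore at most
\begin{equation}\label{eq:simerror}
T\bigl(16\cdot2^{k-N/12}+8\cdot2^{k-N/16}\bigr)\le24\,T\,2^{k-N/16}\enspace.
\end{equation}

Finally, consider a term at time $T$ and a nonzero $I\in C$. The operator
$\Psi^\dagger(\one)$ is positive and its trace is the mass of the term. Applying
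Lemma~\ref{lem:weyl} for the subspace $\langle I\rangle$ to each of its eigenvectors, and
using~\eqref{eq:good}, we find
\[
\Exp_x\abs{\tr\Psi(U^I(x))}\le2^{-N/8}\,\tr\Psi(\one)\enspace.
\]
Now sum over $I$ and over the terms. In the approximation, the weights of the records for
$x$ and for $\perp$ are at average $\ell_1$ distance at most $8\cdot2^{k-N/8}$. Together
with~\eqref{eq:simerror}, this gives
\[
\Exp_x\norm{P_{m_x}-P_\perp}_1\le32\,T\,2^{k-N/16}\le2^{-N/25}\le2^{-n/1000}
\]
for sufficiently large $n$.
\end{proof}

\section{Conclusion}

For each fixed $a\ge2$, the memory needed to detect a hidden involution of $S_n$ from
$n^a$ coset states is $\Theta(n^2\log^2n)$ qubits. With up to exponentially many coset
states and any amount of classical memory, $\Omega(n^2)$ qubits must remain quantum. Like
their predecessors, these results concern algorithms that see their input only through
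coset states.

Each theorem leaves something open. Theorem~\ref{thm:main} counts the classical bits kept
within an experiment, and it weakens as $a$ grows, because each level of the recursion
costs a factor $4^\ell$. Theorem~\ref{thm:record} has neither drawback, but it loses a
factor $\log^2n$. That loss is unavoidable for the subgroup $G_0$: it has order
$2^{O(n)}$, so the algorithm of Section~\ref{sec:models} handles its coset states with
$O(n^2)$ qubits. Removing the loss by this method would require a forgetting lemma for a
much larger subgroup. We expect the common strengthening of the two theorems to hold.

\begin{conjecture}
There is a constant $c>0$ such that, for sufficiently large $n$, every experiment with a
record, of length at most $n^{cn}$ and width at most $c\,n^2\log^2n$, satisfies
$\Exp_m\norm{P_m-P_\perp}_1\le n^{-cn}$.
\end{conjecture}

\end{document}
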